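\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\eps}{\varepsilon}

\title{Universality of Cameron sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper takes up a question left open by \cite{E,EM}. For large $m$, every primitive fusion of a tensor power $\cJ(m,k)^d$ of a Johnson scheme is a ``Cameron sandwich'', and sandwiches are the exceptions in the revised form of Babai's conjecture on primitive coherent configurations. What sandwiches are there? We identify them, for all $m\ge 2k$, with $\GL_{k+1}$-invariant algebras of functions, and deduce that they are universal. For every $k$, every finite lattice is an interval of primitive sandwiches, and the number of primitive sandwiches can be doubly exponential in $d$. For $k=1$, any finite group can be prescribed as the group of coordinate symmetries. We also show that the least rank of a nonschurian primitive sandwich is $14$.
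\end{abstract}

\maketitle

\section{Introduction}

Association schemes are a combinatorial model of transitive permutation groups, and a basic problem is to find out how faithful the model is. For background see \cite{BI,CP}.

Our conventions follow \cite{EM}. Schemes are symmetric, and $\X\le\Y$ means that the partition $\X$ refines $\Y$, in which case $\Y$ is a \emph{fusion} of $\X$. Automorphisms preserve each relation, while isomorphisms may relabel the relations. A scheme is \emph{schurian} if it is the orbital scheme of a permutation group.

Let $\cJ(m,k)$ be the Johnson scheme, the orbital scheme of the group $S_m^{(k)}$ induced by $S_m$ on $k$-sets. For $G\le S_d$, the orbital scheme of $S_m^{(k)}\wr G$ in product action is a \emph{Cameron scheme}. The extreme cases $G=1$ and $G=S_d$ are denoted $\cJ(m,k)^d$ and $\cC(m,k,d)$. An \emph{$(m,k,d)$-sandwich} is any association scheme $\X$ with
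\[
 \cJ(m,k)^d\le\X\le\cC(m,k,d).
\]

Motivated by Cameron's classification of large primitive groups \cite{Cam}, Babai \cite[Conjecture~12.1]{Bab} conjectured that a primitive coherent configuration with more than quasipolynomially many automorphisms is a Cameron scheme. Eberhard \cite{E} refuted this using nonschurian sandwiches with $k=1$, enumerated such sandwiches for $d\le8$, and proposed replacing ``Cameron scheme'' by ``sandwich'' in the conjecture. Eberhard and Muzychuk \cite{EM} then proved that for $m\ge m_0(k,d)$ every primitive fusion of $\cJ(m,k)^d$ is a sandwich, possibly with different parameters.

Both the revised conjecture and that theorem would be completed by a list of the sandwiches. Our main result shows that they are much more varied than the permutation groups they generalize.

\begin{theorem}\label{main}
Fix $k\ge1$. The following statements hold for all $m>2k$, with $d$ independent of $m$.
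\begin{enumerate}
\item For every finite lattice $\Lambda$ there are an integer $d$ and primitive $(m,k,d)$-sandwiches $\X\le\Y$ such that the association schemes between $\X$ and $\Y$ form a lattice isomorphic to $\Lambda$.
\item If $d=2(k+1)N$ and $N$ is large enough in terms of $k$, there are at least $2^{2^{N-1}}$ pairwise nonisomorphic primitive $(m,k,d)$-sandwiches which have imprimitive automorphism groups and share the intersection numbers of a single Cameron scheme.
\item If $k=1$ then every finite group $H$ has a semiregular action, of some degree $d$, such that $\Aut(\X)=S_m\wr H$ for a primitive $(m,1,d)$-sandwich $\X$.
\end{enumerate}
\end{theorem}

Fusions play the role of overgroups, so part (1) answers the scheme-theoretic version of the question whether every finite lattice is an interval in the subgroup lattice of a finite group. By P\'alfy and Pudl\'ak \cite{PP}, the question for groups is equivalent to the finite lattice representation problem, for which a \emph{negative} solution was recently announced \cite{O}.

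The doubly exponential growth in part (2) is of the right type, since a sandwich is determined by a partition of a set of size $(k+1)^d$. By comparison, $S_d$ has only $\exp O(d^2\log^2d)$ subgroups. Hence for these $d$ almost all primitive sandwiches are nonschurian. The case $H=1$ of part (3) gives a primitive scheme whose automorphism group is just $S_m^d$.

The proof rests on the following description. A unital algebra $\cA$ of complex functions on $\{0,\dots,k\}^d$ consists of the functions constant on the cells of some partition. It therefore defines a coarsening $\X(\cA)$ of $\cJ(m,k)^d$.

\begin{theorem}\label{linear}
Let $m\ge2k$. Then $\X(\cA)$ is an $(m,k,d)$-sandwich if and only if $\cA$, viewed as a subspace of $(\C^{k+1})^{\otimes d}$, is invariant under the diagonal action of $\GL_{k+1}(\C)$.
\end{theorem}

In particular the sandwiches do not depend on $m$. In \cite{E} this was shown for large $m$; the bound there for $k=1$ is $m\ge3^d+4$.

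We can also say where nonschurian sandwiches begin. In \cite{E} the least rank of a primitive one was placed between $12$ and $24$. We know of no earlier primitive example with $k\ge2$.

\begin{theorem}\label{small}
Let $m>2k$.
\begin{enumerate}
\item If $d\le k+1$ then every $(m,k,d)$-sandwich is a Cameron scheme, and the lattice of sandwiches is dual to the subgroup lattice of $S_d$.
\item If $d=4(k+1)$ then there is a nonschurian primitive $(m,k,d)$-sandwich.
\item Every nonschurian primitive sandwich has rank at least $14$. Rank $14$ occurs for $k=1$, $d=12$ and every $m\ge3$.
\end{enumerate}
\end{theorem}

The lower bound in (3) uses the enumeration for $d\le8$ in \cite{E}. Nothing in this paper uses the revised conjecture or the classification of finite simple groups.

\begin{remark}
For Hamming schemes, the Lie algebra action behind Theorem~\ref{linear} is familiar from the theory of Terwilliger algebras \cite{Go,LMP}. The twisting in Section~\ref{s:twist} is in the spirit of Vasil'ev's switching of perfect codes \cite{V} and of the construction of Cai, F\"urer and Immerman \cite{CFI}. A different twist, which preserves the intersection numbers of certain primitive group schemes, appears in \cite{HKK}.
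\end{remark}

We end the introduction with an application. In infinitely many degrees, the counterexamples to Babai's original conjecture vastly outnumber the Cameron schemes, of which there are at most $\exp O((\log n)^3)$ on $n$ points.

\begin{cor}
For every positive integer $C$ there is $c>0$ with the following property. For infinitely many $n$ there are at least $\exp(n^{c/\log\log n})$ pairwise nonisomorphic primitive association schemes on $n$ points whose automorphism groups are imprimitive and have order greater than $\exp((\log n)^C)$.
\end{cor}
\begin{proof}
Use Theorem~\ref{main}(2) with $k=1$, $d=4N$, $m=d^{C+1}$ and $n=m^d$. Then $\log n=(C+1)d\log d$, so $\log|S_m^d|\ge m>(\log n)^C$ for large $d$. There are at least $2^{2^{d/4-1}}$ schemes, and $d\ge\log n/((C+1)\log\log n)$.
\end{proof}

\section{Notation}

Throughout, $q=k+1$ and $Q=\{0,\dots,k\}$. We write
\begin{align*}
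&\cF=(\C^q)^{\otimes d} &&\text{for the algebra of functions $Q^d\to\C$, multiplied pointwise},\\
&\cF^G &&\text{for the functions invariant under $G\le S_d$},\\
&\Aut(\cA) &&\text{for the group of $g\in S_d$ fixing every function in $\cA$},\\
&e_1,\dots,e_d &&\text{for the unit vectors in $Q^d$}.
\end{align*}
The vertices of $\cJ(m,k)^d$ are the $d$-tuples of $k$-sets. The \emph{type} of a pair $(u,v)$ is $(|u_1\setminus v_1|,\dots,|u_d\setminus v_d|)\in Q^d$, and $A_a$ is the adjacency matrix of the pairs of type $a$. Two pairs lie in the same relation of $\X(\cA)$ when no function in $\cA$ separates their types.

The pairs of types $e_1,\dots,e_d$ form the \emph{Cameron graph}, the $d$th Cartesian power of the Johnson graph. It is connected, and for $m>2k$ its automorphism group is $S_m^{(k)}\wr S_d$ (see \cite[Section~9.1]{BCN} and \cite[Chapter~6]{HIK}).

The diagonal action of $\GL_q=\GL_q(\C)$ on $\cF$ commutes with $S_d$. A subspace is $\GL_q$-invariant if and only if it is invariant under the Lie algebra $\mathfrak{gl}_q$, whose matrix units act by
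\begin{equation}\label{units}
 (E_{st}f)(a)=\sum_{i\,:\,a_i=s}f(a_1,\dots,a_{i-1},t,a_{i+1},\dots,a_d).
\end{equation}
A \emph{sandwich algebra} is a $\GL_q$-invariant unital subalgebra of $\cF$. It is \emph{homogeneous} if all its functions are constant on $\{e_1,\dots,e_d\}$. When $q=2$ we identify vectors with their supports.

\section{Proofs}

\subsection{Sandwich algebras}

\begin{proof}[Proof of Theorem~\ref{linear}]
Identify $f\in\cF$ with the matrix $\sum_af(a)A_a$. If $P\in\GL_q$ is the eigenmatrix of $\cJ(m,k)$, then $P^{\otimes d}f$ lists the eigenvalues of this matrix. Matrix multiplication is therefore given by
\begin{equation}\label{conv}
 f*g=(P^{\otimes d})^{-1}\bigl((P^{\otimes d}f)\cdot(P^{\otimes d}g)\bigr).
\end{equation}
Suppose $\cA$ is $\GL_q$-invariant. As it contains the constant function, it contains $v^{\otimes d}$ for all $v\in\C^q$, and hence contains $\cF^{S_d}$. Thus $\X(\cA)\le\cC(m,k,d)$. By \eqref{conv}, $\cA$ is closed under $*$, so $\X(\cA)$ is an association scheme.

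Conversely, let $\X(\cA)$ be a sandwich, so that $\cF^{S_d}\subseteq\cA$. The elements of $\mathfrak{gl}_q$ preserving $\cA$ form a Lie algebra $\mathfrak g$. A diagonal matrix acts as pointwise multiplication by an $S_d$-invariant function, so it lies in $\mathfrak g$. It follows that $E_{st}\in\mathfrak g$ whenever some element of $\mathfrak g$ has a nonzero $(s,t)$ entry.

Matrix multiplication by $\sum_iA_{e_i}$ preserves $\cA$. This operator is the action of the tridiagonal intersection matrix of the Johnson graph, regarded as an element of $\mathfrak{gl}_q$. Since $m\ge2k$, the entries next to its diagonal are nonzero. Hence $\mathfrak g$ contains every $E_{st}$ with $|s-t|\le1$, and these generate $\mathfrak{gl}_q$.
\end{proof}

From now on $m>2k$. For $k=1$, parts (1) and (2) of the next lemma are in \cite{E}.

\begin{lemma}\label{dict}
Let $\cA$ and $\cA'$ be sandwich algebras.
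\begin{enumerate}
\item $\X(\cA)$ is primitive if and only if $\cA$ is homogeneous.
\item $\Aut(\X(\cA))=S_m^{(k)}\wr\Aut(\cA)$. This group is imprimitive if $\Aut(\cA)$ is intransitive, and $\X(\cA)$ is schurian if and only if $\cA=\cF^{\Aut(\cA)}$.
\item If there is a $\GL_q$-equivariant algebra isomorphism $\cA\to\cA'$, then $\X(\cA)$ and $\X(\cA')$ have the same intersection numbers.
\item At most $q^dd!$ primitive $(m,k,d)$-sandwiches are isomorphic to $\X(\cA)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The cell of $e_1$ consists of unit vectors, and its relation is disconnected unless it contains all of them. Conversely, let $\cA$ be homogeneous and let $R$ be a relation containing the pairs of type $a$, where $a_i>0$. If $(u,v)$ has type $e_i$, there is $w$ such that $(u,w)$ and $(w,v)$ both have type $a$. Indeed, for $w_i$ take $k-a_i$ points of $u_i\cap v_i$ and $a_i$ points outside $u_i\cup v_i$; the other coordinates are immediate. The equivalence relation generated by $R$ is a union of relations, so it contains the Cameron graph. Thus $R$ is connected.

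(2) Automorphisms preserve the Cameron graph, so they lie in $S_m^{(k)}\wr S_d$. The base group preserves types, and its orbitals are exactly the type classes. The assertions follow.

(3) The isomorphism matches up the indicator functions of cells, as these are the primitive idempotents. It preserves $*$ by \eqref{conv}.

(4) An isomorphism onto a primitive sandwich maps one of the at most $q^d$ relations of $\X(\cA)$ onto the Cameron graph. Two isomorphisms using the same relation differ by an element of $S_m^{(k)}\wr S_d$, so their images differ by a permutation of coordinates.
\end{proof}

\begin{lemma}\label{design}
Let $q=2$ and let $D$ be a simple $t$-$(2t+2,t+1,\lambda)$ design. Let $f$ be the function on $Q^{2t+2}$ equal to $1_D-\lambda/(t+2)$ on $(t+1)$-sets and to $0$ elsewhere. Then $\C f$ is $\GL_2$-invariant.
\end{lemma}
\begin{proof}
By \eqref{units} we have $E_{00}f=E_{11}f=(t+1)f$ and $E_{01}f=0$. In a finite-dimensional $\mathfrak{sl}_2$-module, a highest weight vector of weight zero spans a trivial submodule. Hence $E_{10}f=0$.
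\end{proof}

\subsection{Two modules with zero product}\label{s:gadget}

Fix an integer $b\ge2$ and a function $\eps\colon Q^b\to\{0,\pm1\}$ such that $\C\eps$ is $\GL_q$-invariant, the support of $\eps$ is a single $S_b$-orbit, and the values of $\eps$ sum to zero. We use two examples.
\begin{itemize}
\item The \emph{determinant}: $b=q$, and $\eps(a)$ is the sign of $a$ if $a$ is a permutation of $Q$, and $0$ otherwise.
\item The \emph{six-point function}: $q=2$, $b=6$, and $\eps$ is $1$ on the ten blocks of a $2$-$(6,3,2)$ design, $-1$ on the other ten triples, and $0$ elsewhere. Lemma~\ref{design} gives the invariance.
\end{itemize}

Let $G_0=S_b\wr S_2$ act on $Z_0=Q^b\times Q^b$. Define three $\GL_q$-invariant spaces of functions on $Z_0$:
\begin{align*}
M_0&=\{f: f\text{ is $G_0$-invariant}\},\\
M_1&=\C(\eps\otimes\eps),\\
M_2&=\{f: f\text{ is $(S_b\times S_b)$-invariant and }f(x,y)=-f(y,x)\}.
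\end{align*}
Let $Z_1$ be the support of $\eps\otimes\eps$, a single $G_0$-orbit. Let $Z_2$ be the set of $(x,y)$ with $x$ and $y$ in different $S_b$-orbits. Each $Z_j$ is $G_0$-invariant and is the union of the supports of the functions in $M_j$. We have
\begin{equation}\label{rules}
 M_0M_j\subseteq M_j,\qquad M_jM_j\subseteq M_0,\qquad Z_1\cap Z_2=\emptyset.
\end{equation}
The last property gives $M_1M_2=0$, which drives both constructions below. Note also that functions in $M_1$ or $M_2$ sum to zero on every $G_0$-orbit, and that the zero vector lies in neither $Z_1$ nor $Z_2$.

Now let $d=2bN$ and write $Q^d=Z_0^N$. Put $B=G_0^N\le S_d$, and let $S_N\le S_d$ permute the $N$ factors. For a word $\sigma\in\{0,1,2\}^N$ put
\[
 M_\sigma=M_{\sigma_1}\otimes\dots\otimes M_{\sigma_N},\qquad
 Z_\sigma=Z_{\sigma_1}\times\dots\times Z_{\sigma_N}.
\]
Thus $M_{0\cdots0}=\cF^B$. The sets $Z_\sigma$ are $B$-invariant, and $Z_\sigma\cap Z_\tau=\emptyset$ if and only if $\{\sigma_i,\tau_i\}=\{1,2\}$ for some $i$. In that case we say that $\sigma$ and $\tau$ \emph{conflict}. Finally,
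\begin{equation}\label{hom}
 Z_\sigma\text{ contains no unit vector if $\sigma$ has at least two nonzero entries.}
\end{equation}

\subsection{Twisting}\label{s:twist}

Let $N\ge2$, $G=B\rtimes S_N$ and $W=\{1,2\}^N$. Any two distinct words in $W$ conflict. Let $T$ be the space of $S_N$-invariant functions in $\bigoplus_{\sigma\in W}M_\sigma$. For an arbitrary family $\gamma=(\gamma_\sigma)\in B^W$ and for $f=\sum_\sigma f_\sigma\in T$, define
\[
 f^\gamma=\sum_{\sigma\in W}\gamma_\sigma f_\sigma,\qquad
 T^\gamma=\{f^\gamma:f\in T\},\qquad
 \cA_\gamma=\cF^G\oplus T^\gamma.
\]
The sum is direct because averaging over $B$ fixes $\cF^G$ and kills $T^\gamma$. We write $\cA_1=\cF^G\oplus T$ for the untwisted space.

\begin{lemma}\label{twist}
Each $\cA_\gamma$ is a homogeneous sandwich algebra, $\GL_q$-equivariantly isomorphic to $\cA_1$, and $\Aut(\cA_\gamma)\le G$. If $\eps$ is the determinant then $\X(\cA_1)$ is a Cameron scheme.
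\end{lemma}
\begin{proof}
The function $\gamma_\sigma f_\sigma$ is supported on $Z_\sigma$, and these sets are disjoint. So the $\GL_q$-equivariant map $f\mapsto f^\gamma$ is injective. If $h\in\cF^G$ and $f,f'\in T$, then \eqref{rules} gives $hf\in T$, $hf^\gamma=(hf)^\gamma$ and
\[
 f^\gamma f'^{\gamma}=\sum_\sigma\gamma_\sigma(f_\sigma f'_\sigma)=\sum_\sigma f_\sigma f'_\sigma=ff'\in\cF^G.
\]
Hence $\cA_\gamma$ is a sandwich algebra and $h+f\mapsto h+f^\gamma$ is the required isomorphism. Homogeneity follows from \eqref{hom} and the transitivity of $G$. An element of $\Aut(\cF^G)$ preserves the $G$-orbits of the vectors $e_i+e_j$. It therefore preserves both block systems of $G$, and so lies in $G$.

Let $\eps$ be the determinant. Consider the characters $\chi_0=1,\chi_1,\chi_2$ and $\chi_3=\chi_1\chi_2$ of $G_0$, where $\chi_1$ is the product of the signs of the two $S_q$-components and $\chi_2$ is the sign of the $S_2$-component. For $j\le2$ the $\chi_j$-isotypic space of functions on $Z_0$ is $M_j$. The $\chi_3$-isotypic space is zero, since a function alternating in each half is a multiple of $\eps\otimes\eps$.

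Let $\chi_\sigma=\bigotimes_i\chi_{\sigma_i}$ and $L=\bigcap_{\sigma\in W}\ker\chi_\sigma\le B$. The characters of the abelian group $B/L$ are products of the $\chi_\sigma$ with $\sigma\in W$, so each is $\chi_\tau$ for some $\tau\in W\cup\{0,3\}^N$. Therefore $\cF^L=\cF^B\oplus\bigoplus_{\sigma\in W}M_\sigma$, and $\cA_1=\cF^{L\rtimes S_N}$.
\end{proof}

Fix a finite group $H$, let $N$ be a multiple of $|H|$, and embed $H$ semiregularly in $S_N$. Call a word in $W$ \emph{free} if its stabilizer in $H$ is trivial. We choose $\gamma$ at random as follows. For one word $\sigma$ in each free $H$-orbit choose $\gamma_\sigma\in B$ uniformly and independently, and set $\gamma_{h\sigma}=h\gamma_\sigma h^{-1}$ for $h\in H$. For all other words set $\gamma_\sigma=1$. For $f\in T$ and $h\in H$ we have $h\gamma_\sigma f_\sigma=\gamma_{h\sigma}f_{h\sigma}$, so $H\le\Aut(\cA_\gamma)$.

Choose nonzero $u_1\in M_1$ and $u_2\in M_2$. Put $u_\sigma=\bigotimes_iu_{\sigma_i}$ and $u=\sum_{\sigma\in W}u_\sigma\in T$. Since $u_\sigma$ is not $B$-invariant, for every free word $\sigma$ and every fixed function $v$ we have
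\begin{equation}\label{half}
 \Pr(\gamma_\sigma u_\sigma=v)\le1/2.
\end{equation}

\begin{prop}\label{random}
With probability tending to $1$ as $N\to\infty$, we have $\Aut(\cA_\gamma)\le B\rtimes H$. If $\eps$ is the six-point function then, with probability tending to $1$, $\Aut(\cA_\gamma)=H$.
\end{prop}
\begin{proof}
As $|G|=\exp O(N\log N)$, it suffices to show that each unwanted element of $G$ fixes $u^\gamma$ with probability at most $\exp(-c2^N)$, where $c>0$ is independent of $N$. If $g=\beta\pi$ fixes $u^\gamma$, where $\beta\in B$ and $\pi\in S_N$, then
\begin{equation}\label{fix}
 g\gamma_\sigma u_\sigma=\gamma_{\pi\sigma}u_{\pi\sigma}\qquad(\sigma\in W).
\end{equation}

Suppose $\pi\notin H$. Call $\sigma$ \emph{good} if $\pi\sigma$ is free and $\pi\sigma\notin H\sigma$. At most $|H|2^{N/2}$ words are not free. Each permutation $h^{-1}\pi$ with $h\in H$ is nontrivial, so it fixes at most $2^{N-1}$ words. By semiregularity these permutations have disjoint sets of fixed points. So all but at most one of them move at least $N/2$ points, and hence fix at most $2^{3N/4}$ words. For large $N$ there are therefore at least $2^{N-2}$ good words.

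Greedily select good words so that the orbits $H\sigma$ and $H\pi\sigma$ of the selected words are all distinct. Each selection rules out at most $4|H|$ words, so we obtain at least $2^{N-4}/|H|$ of them. The corresponding events \eqref{fix} are independent. Conditioning on $\gamma_\sigma$ and applying \eqref{half} to $\pi\sigma$, we see that each has probability at most $1/2$. This proves the first assertion.

Now let $\eps$ be the six-point function. Since $H\le\Aut(\cA_\gamma)$, it remains to treat $g=\beta\in B$ with some component $\beta_i\ne1$. Every nontrivial normal subgroup of $G_0=S_6\wr S_2$ contains $A_6\times A_6$. This group does not stabilize the line $M_1$: being perfect, it would fix $\eps\otimes\eps$, whereas it is transitive on $Z_1$. Hence some conjugate of $\beta_i$ does not stabilize $M_1$.

If $\sigma$ is free and $\sigma_i=1$, then \eqref{fix} forces the $i$th component of $\gamma_\sigma^{-1}\beta\gamma_\sigma$ to stabilize $M_1$, because $u_\sigma$ is a pure tensor. This has probability at most $1-1/|G_0|$. For large $N$ there are such words in at least $2^{N-2}/|H|$ different $H$-orbits, and the corresponding events are independent.
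\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
Part (3), with $d=12N$, follows from Proposition~\ref{random} and Lemmas~\ref{dict} and~\ref{twist}.

For (2), let $\eps$ be the determinant and $H=1$, so that $\gamma$ is uniform on $B^W$. Fix $\delta\in B^W$. If $\cA_\gamma=\cA_\delta$ then $T^\gamma=T^\delta$, as these are the kernels of averaging over $B$. Hence $\sum_\sigma\delta_\sigma^{-1}\gamma_\sigma u_\sigma\in T$. An element of $T$ is determined by its components at representatives of the $N+1$ orbits of $S_N$ on $W$. Conditioning on $\gamma$ at these representatives and using \eqref{half}, we get
\[
 \Pr(\cA_\gamma=\cA_\delta)\le2^{-(2^N-N-1)}.
\]
For large $N$, the group $\Aut(\cA_\gamma)$ lies in the intransitive group $B$ with probability at least $1/2$. So this happens for at least $2^{2^N-N-2}$ distinct algebras $\cA_\gamma$. By Lemmas~\ref{dict} and~\ref{twist}, the corresponding sandwiches are primitive, have imprimitive automorphism groups, and have the intersection numbers of the Cameron scheme $\X(\cA_1)$. For large $N$ they fall into at least $2^{2^N-N-2}/(q^dd!)\ge2^{2^{N-1}}$ isomorphism classes.
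\end{proof}

\subsection{Lattices}

The map $\cA\mapsto\X(\cA)$ reverses order, and any scheme between two sandwiches is a sandwich. So to prove Theorem~\ref{main}(1) it suffices to realize an arbitrary finite lattice $\Lambda$ as an interval of homogeneous sandwich algebras. We first encode $\Lambda$ by a system of triples, and then realize the triples as products of modules.

Build a forest $(V,\cE)$ as follows. For each $z\in\Lambda$ take a vertex $g_z$. For each $(x,y)\in\Lambda^2$ take three new vertices, called \emph{ports}, with labels $x$, $y$ and $x\vee y$. Join each port with label $z$ to $g_z$ by a path of length two through a new middle vertex. Let $V_z$ be the component of $g_z$.

The set of \emph{points} is $\Pi=V\cup\cE$. There are two kinds of \emph{triples}: the sets $\{v,w,e\}$ with $e=vw\in\cE$, and the sets of three ports belonging to one pair $(x,y)$. Two distinct points lie in at most one triple, and if they lie in one they are \emph{collinear}. A subset of $\Pi$ is \emph{closed} if it meets no triple in exactly two points. Put $Y_0=\cE\cup V_0$, where $0$ is the least element of $\Lambda$.

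\begin{lemma}\label{closed}
The closed sets containing $Y_0$ form a lattice isomorphic to $\Lambda$, with least element $Y_0$.
\end{lemma}
\begin{proof}
The triples of the first kind say that such a set has the form $\cE\cup\bigcup_{z\in I}V_z$ with $0\in I$. Those of the second kind say that if two terms of $(x,y,x\vee y)$ lie in $I$ then so does the third. Ideals of $\Lambda$ have this property. Conversely, the property makes $I$ closed under joins and, on taking $y\le x$, closed downwards. The nonempty ideals of a finite lattice are principal, so they form a copy of the lattice.
\end{proof}

A \emph{column} is a map $c\colon\Pi\to\{0,1,2\}$ whose values on each triple are, in some order, $(0,0,0)$, $(1,1,0)$ or $(2,2,0)$.

\begin{lemma}\label{columns}
For each $x\in\Pi$ and $j\in\{1,2\}$ there is a column with $c(x)=j$. If $x,y\in\Pi$ are distinct and not collinear, there is a column with $c(x)=1$ and $c(y)=2$.
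\end{lemma}
\begin{proof}
Call $U\subseteq V$ a \emph{patch} if it consists either of one vertex that is not a port, or of two collinear ports. Let $U^*$ consist of $U$ and the edges meeting $U$. Then $U^*$ meets every triple in zero or two points, so $j1_{U^*}$ is a column. The sets $U^*$ cover $\Pi$, which proves the first claim.

For the second, observe that no vertex is collinear with both ends of an edge, since one end is a middle vertex and its two neighbours are not collinear. Hence we can choose distinct noncollinear vertices $v,w$, where $v$ is $x$ or an end of $x$, and $w$ is $y$ or an end of $y$. (If $x$ and $y$ are both edges, first choose an end $v$ of $x$ that is not an end of $y$.)

There are patches $U\ni v$ and $U'\ni w$ such that no vertex of $U$ is equal to or collinear with a vertex of $U'$. Any patches will do if $v,w$ are both ports or neither is a port. If, say, only $v$ is a port, then $w$ is collinear with at most one port, and we choose $U$ to avoid it. A triple meeting $U^*$ contains a vertex of $U$, and likewise for $U'$, so no triple meets both $U^*$ and $U'^*$. Thus $1_{U^*}+2\cdot1_{U'^*}$ is the required column.
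\end{proof}

Let $K\le S_N$ be the group of cyclic shifts.

\begin{lemma}\label{words}
For large $N$ there are distinct words $\sigma^x\in\{0,1,2\}^N$ $(x\in\Pi)$ such that
\begin{enumerate}
\item $x\mapsto\sigma^x_i$ is a column for each $i$;
\item $\sigma^x$ and $\sigma^y$ conflict if $x$ and $y$ are distinct and not collinear;
\item $\sigma^x$ and $p\sigma^y$ conflict for all $x,y\in\Pi$ and $1\ne p\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the number of columns. Choose $N$ columns $c_1,\dots,c_N$ uniformly and independently, and put $\sigma^x_i=c_i(x)$. By Lemma~\ref{columns}, each instance of (2) fails with probability at most $(1-1/r)^N$. For $p\ne1$ there are at least $N/3$ disjoint pairs $\{i,p^{-1}(i)\}$, so each instance of (3) fails with probability at most $(1-1/r^2)^{N/3}$. There are only $O(N)$ instances, so some choice satisfies them all.

By (3), every word $\sigma^x$ contains both a $1$ and a $2$. Words of noncollinear points differ by (2). If $\{x,y,z\}$ is a triple, then $\sigma^x$ and $\sigma^y$ differ wherever $\sigma^z$ is nonzero.
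\end{proof}

Use Section~\ref{s:gadget} with this $N$ and with $\eps$ the determinant. For $f\in\cF$ write $\hat f=\sum_{p\in K}pf$, and set
\[
 \cA=\cF^{B\rtimes K},\qquad T_x=\{\hat f:f\in M_{\sigma^x}\}\quad(x\in\Pi).
\]
By Lemma~\ref{words}(3), the $K$-translates of $Z_{\sigma^x}$ are disjoint, so $f\mapsto\hat f$ is injective on $M_{\sigma^x}$. The same condition gives $\hat f\hat g=\widehat{fg}$ for $f\in M_{\sigma^x}$ and $g\in M_{\sigma^y}$. From \eqref{rules} and Lemma~\ref{words} we now obtain $\cA T_x\subseteq T_x$, $T_xT_x\subseteq\cA$, and, for $x\ne y$,
\begin{equation}\label{products}
\begin{aligned}
 0\ne T_xT_y&\subseteq T_z &&\text{if $\{x,y,z\}$ is a triple},\\
 T_xT_y&=0 &&\text{if $x$ and $y$ are not collinear}.
\end{aligned}
\end{equation}
The first product is nonzero because the words of collinear points do not conflict.

By a \emph{module} we mean a module for the algebra of operators on $\cF$ generated by $\GL_q$ and by the multiplications by elements of $\cA$.

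\begin{prop}\label{simple}
The modules $T_x$ are simple and pairwise nonisomorphic.
\end{prop}
\begin{proof}
Let $\sigma=\sigma^x$ and identify $T_x$ with $M_\sigma$. A $G_0$-orbit on $Z_0$ corresponds to an unordered pair $\{\alpha,\beta\}$ of $S_q$-orbits on $Q^q$, possibly equal. Each $M_j$ has a basis with one function supported on each $G_0$-orbit in $Z_j$. This function is the indicator of the orbit for $j=0$, it is $\eps\otimes\eps$ for $j=1$, and it is $1_{\alpha\times\beta}-1_{\beta\times\alpha}$ for $j=2$. Taking tensor products gives a basis $(v_O)$ of $M_\sigma$ indexed by the $B$-orbits $O\subseteq Z_\sigma$. Multiplication by $\widehat{1_O}\in\cA$ is the projection onto $\C v_O$. Hence every submodule is spanned by some of the $v_O$.

Regard $S_q$-orbits as multisets. Call $B$-orbits $O,O'\subseteq Z_\sigma$ \emph{adjacent} if they differ in just one factor, say the $i$th, where they are $\{\alpha,\beta\}$ and $\{\alpha',\beta\}$, and $\alpha$ arises from $\alpha'$ by changing one entry $s$ to $t\ne s$. Necessarily $\sigma_i\in\{0,2\}$. Evaluate $E_{st}v_O$ by \eqref{units} at a point of $O'$ whose $i$th component lies in $\alpha'\times\beta$.
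\begin{itemize}
\item Changes outside the $i$th component contribute zero.
\item There is at least one change in the first half of the $i$th component, and all such changes contribute the same nonzero value.
\item A change in the second half can land in $O$ only if $\alpha'=\beta$. In that case $\sigma_i=0$, and the contribution is again the same value.
\end{itemize}
So a submodule containing $v_O$ contains $v_{O'}$.

The multisets form a connected graph under changes of one entry. In a connected graph, two unlabelled tokens can be moved from any position to any other along edges, one token at a time. This remains true if the tokens must occupy distinct vertices: when one blocks the other, they exchange roles. Thus the adjacency graph on the $B$-orbits in $Z_\sigma$ is connected, and $T_x$ is simple.

If $x\ne y$ then $Z_{\sigma^x}\ne Z_{\sigma^y}$, so without loss of generality some $B$-orbit $O$ lies in $Z_{\sigma^x}\setminus Z_{\sigma^y}$. By Lemma~\ref{words}(3), $\widehat{1_O}$ annihilates $T_y$. It does not annihilate $T_x$, so the modules are not isomorphic.
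\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For $Y\subseteq\Pi$ put $\cA(Y)=\cA\oplus\bigoplus_{x\in Y}T_x$. The sum is direct by Proposition~\ref{simple} and because averaging over $B$ kills every $T_x$. By \eqref{products}, $\cA(Y)$ is a sandwich algebra if and only if $Y$ is closed. It is then homogeneous, by \eqref{hom} and the transitivity of $B\rtimes K$.

A sandwich algebra between $\cA$ and $\cA(\Pi)$ is the direct sum of $\cA$ and a submodule of $\bigoplus_xT_x$. By Proposition~\ref{simple} it therefore equals $\cA(Y)$ for some $Y$. By Lemma~\ref{closed}, the sandwich algebras between $\cA(Y_0)$ and $\cA(\Pi)$ form a lattice isomorphic to $\Lambda$.
\end{proof}

\subsection{Small sandwiches}

\begin{proof}[Proof of Theorem~\ref{small}]
(1) Let $d\le q$, and let $R\subseteq Q^d$ be the set of rearrangements of $(0,1,\dots,d-1)$. The functions supported on $R$ form a weight space $\C^R$ of $\cF$. If $\cA$ is a sandwich algebra, then $\cA\cap\C^R$ is an algebra containing $1_R$. It is invariant under permutations of the symbols $0,\dots,d-1$, which act regularly on $R$. Its cells therefore form a block system for this action, so they are the orbits of a unique group $G$ of coordinate permutations.

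Thus $\cA$, $\cF^G$ and $\cA\cap\cF^G$ have the same intersection with $\C^R$. Every irreducible constituent of $\cF$ has a nonzero weight space of this weight, of dimension equal to the number of standard tableaux of its shape \cite{FH}. By complete reducibility, $\cA=\cF^G$.

(2) In Section~\ref{s:twist} take $N=2$ and let $\eps$ be the determinant. Let $\cA$ be the sum of $\cF^G$ and the space of $S_2$-invariant functions in $M_{11}\oplus M_{12}\oplus M_{21}$. As in Lemma~\ref{twist}, $\cA$ is a homogeneous sandwich algebra, and $S_2\le\Aut(\cA)\le G$. The characters $\chi_{11},\chi_{12},\chi_{21}$ are trivial on $B\cap\Aut(\cA)$, and hence so is their product $\chi_{22}$. Therefore $\Aut(\cA)$ fixes $u_2\otimes u_2\notin\cA$, and $\X(\cA)$ is nonschurian.

(3) Simple $5$-$(12,6,3)$ designs exist; there are $23$ of them \cite{MR}. Choose one and let $f$ be as in Lemma~\ref{design}. Then $\cA=\cF^{S_{12}}\oplus\C f$ is a homogeneous sandwich algebra of dimension $14$. Its cells are the size classes, except that the $6$-sets are split into two cells of size $462$. A group with these orbits would be transitive on $5$-sets, hence $5$-transitive \cite{LW}, hence $M_{12}$, $A_{12}$ or $S_{12}$ by the classical list of primitive groups of degree $12$ (see \cite{DM}). None of these has an orbit of size $462$ on $6$-sets. So $\X(\cA)$ is nonschurian.

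Now suppose that $\X(\cA)$ is primitive and nonschurian, of rank at most $13$. By (1) we have $d\ge k+2$. The rank is at least $\binom{k+d}{k}$, which is at least $15$ if $k\ge2$. So $k=1$. By Theorem~\ref{linear} and Lemma~\ref{dict} we may take $m$ as large as we like. The enumeration in \cite{E} for $d\le8$ contains no primitive nonschurian example of rank below $24$, so $d\ge9$.

Let $r_i$ be the number of cells consisting of $i$-sets. These numbers are the dimensions of the weight spaces of the $\mathfrak{sl}_2$-module $\cA$, so they form a symmetric unimodal sequence. They are not all $1$, as $\X(\cA)$ is nonschurian. Let $j\le d/2$ be least with $r_j>1$. Then
\[
 13\ge(d+1)+(d-2j+1),
\]
so $(d,j)$ is $(9,4)$ or $(10,5)$. Let $D$ be a cell of $j$-sets. The function $E_{01}1_D\in\cA$ is constant on $(j-1)$-sets, so $D$ is a $(j-1)$-$(j+5,j,\lambda)$ design with $0<\lambda<6$. Each $(j-2)$-set then lies in $7\lambda/2$ blocks, and each $(j-3)$-set lies in $28\lambda/3$ blocks. Hence $6\mid\lambda$, a contradiction.
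\end{proof}

\begin{thebibliography}{LMP}

\bibitem[Bab]{Bab} L. Babai, \emph{Group, graphs, algorithms: the graph isomorphism problem}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem[BI]{BI} E. Bannai and T. Ito, \emph{Algebraic combinatorics I: Association schemes}, Benjamin/Cummings, 1984.

\bibitem[BCN]{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

\bibitem[CFI]{CFI} J.-Y. Cai, M. F\"urer and N. Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem[Cam]{Cam} P. J. Cameron, \emph{Finite permutation groups and finite simple groups}, Bull. London Math. Soc. \textbf{13} (1981), 1--22.

\bibitem[CP]{CP} G. Chen and I. Ponomarenko, \emph{Coherent configurations}, Central China Normal University Press, 2019.

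\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem[E]{E} S. Eberhard, \emph{Hamming sandwiches}, arXiv:2203.03687.

\bibitem[EM]{EM} S. Eberhard and M. Muzychuk, \emph{Fusions of tensor powers of Johnson schemes}, Algebr. Comb. \textbf{6} (2023), 533--538.

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Springer, 1991.

\bibitem[Go]{Go} J. T. Go, \emph{The Terwilliger algebra of the hypercube}, European J. Combin. \textbf{23} (2002), 399--429.

\bibitem[HIK]{HIK} R. Hammack, W. Imrich and S. Klav\v zar, \emph{Handbook of product graphs}, 2nd ed., CRC Press, 2011.

\bibitem[HKK]{HKK} A. Higashitani, M. Kamiya and H. Kurihara, \emph{Twisted primitive group association schemes}, arXiv:2608.16278.

\bibitem[LMP]{LMP} F. Levstein, C. Maldonado and D. Penazzi, \emph{The Terwilliger algebra of a Hamming scheme $H(d,q)$}, European J. Combin. \textbf{27} (2006), 1--10.

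\bibitem[LW]{LW} D. Livingstone and A. Wagner, \emph{Transitivity of finite permutation groups on unordered sets}, Math. Z. \textbf{90} (1965), 393--403.

\bibitem[MR]{MR} B. D. McKay and S. P. Radziszowski, \emph{The nonexistence of $4$-$(12,6,6)$ designs}, in: Computational and constructive design theory, Kluwer, 1996.

\bibitem[O]{O} OpenAI, \emph{A negative solution to the finite lattice representation problem}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[PP]{PP} P. P. P\'alfy and P. Pudl\'ak, \emph{Congruence lattices of finite algebras and intervals in subgroup lattices of finite groups}, Algebra Universalis \textbf{11} (1980), 22--27.

\bibitem[V]{V} Yu. L. Vasil'ev, \emph{On nongroup close-packed codes}, Problemy Kibernet. \textbf{8} (1962), 337--339.

\end{thebibliography}
\end{document}
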